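# Lotteries and Spare Seats: The Exact Price of Truthfulness in Facility Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents with private locations must be assigned, without money, to facilities with limited capacity. A mechanism may use $g$ times the original capacities, and its total travel distance is compared with the optimum under the original capacities. We determine the best ratio achievable by a strategy-proof mechanism for every integer $g$. For $g\ge2$ it is exactly $g/(g-1)$. For $g=1$ and $m$ facilities it is exactly $2^m-1$. Random serial dictatorship attains both values. The lower bounds cover all universally truthful mechanisms and all ordinal mechanisms that are truthful in expectation. They assume neither efficiency nor non-bossiness, and they hold even when agents report exact locations.

## 1 Introduction

School districts, health authorities and parking administrators assign people to facilities with limited room. People want to be served nearby, only they know which location matters to them, and prices are usually ruled out. The standard procedure is *serial dictatorship* (SD), in which agents take turns choosing the nearest facility with a free seat. A planner dissatisfied with the resulting travel distances can build more seats, draw the order by lottery, or adopt a different mechanism.

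Caragiannis, Filos-Ratsikas, Frederiksen, Hansen and Tan (2024) introduced a model for comparing these remedies, building on the online transportation problem of Kalyanasundaram and Pruhs (2000). The mechanism works with capacities multiplied by an integer $g$ and is measured against the best assignment under the original capacities. With $n$ agents, they showed that the worst-case ratio of SD is $2^n-1$ for $g=1$, $\log_2(n+1)$ for $g=2$, and $g/(g-2)$ for $g\ge3$. For *random serial dictatorship* (RSD) with $g=1$, they proved bounds of $\Omega(n^{0.29})$ and $n$.

These results describe two particular mechanisms. They leave open what the *best* truthful mechanism achieves. To our knowledge, this was known only for two facilities, a case treated by the same authors.

Later work has concentrated on $g=1$ and on ordinal mechanisms, which see only rankings. There the question is part of Open Problem 2 of Anshelevich, Filos-Ratsikas, Shah and Voudouris (2021). Anari, Charikar and Ramakrishnan (2023) extended the lower bound $2^n-1$ to a class containing deferred acceptance. Charikar, Haqi, Hastings, Huang and Ramakrishnan (2026) extended it to all deterministic truthful mechanisms that are Pareto optimal. They also proved a lower bound of $2^{\Omega(\sqrt{\log n})}$ for mechanisms that are truthful in expectation.

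This paper finds the optimal ratio of strategy-proof mechanisms for every augmentation factor. Our main result is that for $g\ge2$ the optimum is $g/(g-1)$ and RSD attains it. With doubled capacities, a lottery thus replaces the logarithmic ratio of SD by 2, and no other universally truthful mechanism does better. For $g=1$, the optimum in markets with $m$ facilities is $2^m-1$.

We also show that, when $g=1$, a mild efficiency requirement forces a strategy-proof mechanism to have the same average cost as RSD on a family of markets on the line. This extends the deterministic bound of Charikar et al. (2026) in three ways: agents report exact locations, incentives are imposed only on the line, and only pairwise swaps are excluded. It also gives a polynomial lower bound for randomized mechanisms under the same conditions.

Section 2 presents the model, and Section 3 gives the guarantees of SD and RSD. Section 4 treats the simpler case $g=1$. Section 5 contains the main result, and Section 6 concludes. Proofs appear in Appendix A.

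## 2 Model

### 2.1 Markets and Capacity Augmentation

A **market** consists of a metric space with distance $d$, a set $F$ of $m$ facilities located in it, positive integer capacities $(q_f)_{f\in F}$, and a number $n\le\sum_f q_f$ of agents. These data are public. Each agent $i$ has a private location $z_i$.

Fix an integer **augmentation factor** $g\ge1$. An **assignment** $S$ sends each agent $i$ to a facility $S_i$, with at most $gq_f$ agents at each $f$. Its **cost** is $\sum_i d(z_i,S_i)$. Let $\mathrm{OPT}(z)$ be the least cost of an assignment with at most $q_f$ agents at each $f$.

### 2.2 Mechanisms and Their Properties

A **mechanism** $\varphi$ selects a lottery over assignments for each market and each profile of reported locations. A **ball around** a point is the set of facilities within some given distance of that point.

**Definition 1.** A mechanism is **strategy-proof** if, for every market, profile $z$, agent $i$, report $z_i'$, and ball $B$ around $z_i$,
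$$\Pr[\varphi_i(z)\in B]\ \ge\ \Pr[\varphi_i(z_i',z_{-i})\in B].$$

This is the usual stochastic dominance notion (Bogomolnaia and Moulin, 2001). It is satisfied by every deterministic truthful mechanism. It is therefore satisfied by every *universally truthful* mechanism, meaning a lottery over deterministic truthful ones.

It is also satisfied by every ordinal mechanism that is truthful in expectation. To see this, fix an initial segment of an agent's ranking. Give her distance 1 to the facilities in that segment and distance 2 to the others, and set all remaining distances to 1. This is a metric, and minimizing her expected distance means maximizing the probability of the segment.

**Definition 2.** The **ratio** of a mechanism on a class of markets is the least $\alpha$ such that its expected cost is at most $\alpha\,\mathrm{OPT}(z)$ at every profile $z$ of every market in the class.

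The next property is used only in Section 4.2.

**Definition 3.** A mechanism is **pair-efficient** if it never selects an assignment in which two agents are each strictly closer to the other's facility than to their own.

Pair efficiency, studied by Ekici (2024), is weaker than ex post Pareto efficiency.

## 3 Serial Dictatorship with Fixed and Random Orders

Under **SD**, agents move in a fixed order. Each takes a seat at the nearest facility that is not yet full, with ties broken by a fixed order of the facilities. Under **RSD**, the order of the agents is uniformly random. Both mechanisms are universally truthful and pair-efficient.

### 3.1 Shortcomings of a Fixed Order

The following known construction shows why spare seats alone are not enough.

**Example 1 (A cascade with doubled capacities).** Let $g=2$. Place $2^K$ agents at the point $1$ of the line, and a facility of capacity $2^K$ at $-\varepsilon$. For $k=1,\dots,K$, place $2^{K-k}$ agents and a facility of capacity $2^{K-k}$ at the point $2^k$. The optimum is $(1+\varepsilon)2^K$.

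Suppose that agents move from left to right. Then each group fills the facility of the next group, and the last agent travels to $-\varepsilon$. Each of the $K+1$ groups pays at least $2^K$. ∎

### 3.2 Performance Guarantees

**Proposition 1.**

1. *If $g=1$, SD and RSD have ratio at most $2^m-1$ on markets with $m$ facilities.*
2. *If $g\ge2$, RSD has ratio at most $g/(g-1)$ on all markets.*

Part 1 is a capacity-independent form of the classical bound of Kalyanasundaram and Pruhs (1993), and we claim no novelty for it. The closest result to Part 2 that we know is due to Anari et al. (2023), who obtain a constant ratio by stopping RSD before the last agents are served.

## 4 Analysis without Augmentation

Throughout this section $g=1$. Let $K=m-1\ge1$ and $0<\varepsilon<1$. The **exponential line** has a facility $o$ at $-\varepsilon$ and a facility $f_k$ at $2^k$ for $k=1,\dots,K$. An agent of **type** $k\in\{0,\dots,K\}$ is located at $2^k$. She ranks the facilities as
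$$f_k,\ f_{k-1},\ \dots,\ f_1,\ f_{k+1},\ o,\ f_{k+2},\ \dots,\ f_K,$$
omitting those that do not exist. Write $U_k=\{f_1,\dots,f_k\}$. The key feature of this geometry is that $U_k$ is a ball around both type $k-1$ and type $k$.

### 4.1 The Optimal Ratio with $m$ Facilities

**Theorem 1.** *Let $g=1$. Every strategy-proof mechanism has ratio at least $2^m-1$ on markets with $m$ facilities on the line. Hence SD and RSD are optimal for every $m$.*

In the proof, each group of agents is much larger than the one to its left. A mechanism with a bounded ratio must almost always serve type $k$ within $U_k$. Since type $k-1$ can imitate type $k$, it is almost never sent to $o$. The seats at $o$ therefore go to the most distant agents.

These markets are very large. Measured in $n$, the bound does not improve on the order $2^{\Omega(\sqrt{\log n})}$ of Charikar et al. (2026). Its contribution is the exact value in $m$, with exact locations reported.

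### 4.2 Pair-Efficient Mechanisms

Give $o$ capacity 1 and $f_k$ capacity $q_k$. Let $Q_k=1+q_1+\dots+q_k$, with $Q_0=1$, and let $n=Q_K$. A **base profile** has one agent of type 0 and $q_k$ agents of each type $k\ge1$. Its optimum is $1+\varepsilon$.

**Theorem 2.** *Run any strategy-proof and pair-efficient mechanism on a uniformly random base profile. Its cost is $2^{J+1}-1+\varepsilon$, where $J\in\{0,\dots,K\}$ is the type of the agent assigned to $o$, and*
$$\Pr[J\ge k]=\prod_{j=1}^k\frac{q_j}{Q_j}\qquad(k=1,\dots,K).$$

Bade (2020) proved an equivalence with RSD on the full preference domain, assuming non-bossiness. Theorem 2 concerns fewer profiles but does not need that assumption.

**Corollary 1.** *Let $g=1$, and consider a strategy-proof, pair-efficient mechanism on markets with $n$ agents on the line.*

1. *If the mechanism is deterministic, its ratio is at least $2^n-1$.*
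2. *If $n$ is a power of 4, its ratio is at least $n^{\log_4(3/2)}\ge n^{0.29}$.*

Part 2 carries the lower bound that Caragiannis et al. (2024) proved for RSD over to the entire class.

## 5 Augmented Capacities and the Optimality of RSD

We now turn to the main result.

**Theorem 3.** *Let $g\ge2$. Every strategy-proof mechanism has ratio at least $g/(g-1)$, even on tree metrics. Hence RSD has ratio exactly $g/(g-1)$ and is optimal among strategy-proof mechanisms.*

The proof uses a tree in which displacement spreads from parents to children. Fix an integer $N\ge2$.

- The nodes are the subsets $v\subseteq\{1,\dots,N-1\}$, and the root is $\emptyset$. Let $k(v)=\max v$, with $k(\emptyset)=0$. The children of $v$ are the sets $v\cup\{k\}$ with $k(v)<k<N$.
- The edges from $v$ to its children have length $2^{|v|}$. An additional point $o$ is joined to the root by an edge of length 1.
- Node $v$ holds a mass $\mu_v=\prod_{k\in v}(gN-k)^{-1}$ of agents.
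- Each node $v\ne\emptyset$ has a facility of capacity $\mu_v$. The point $o$ has a facility of capacity 1.

Sending the agents at the root to $o$ and serving everyone else at home costs 1. An agent is as close to the children of her node as she is to $o$. We perturb the lengths so that she strictly prefers the children, in increasing order of $k$.

**Example 2 (Mechanics of the tree).** Let $g=2$ and $N=3$. The nodes $\emptyset,\{1\},\{2\},\{1,2\}$ have masses $1,\frac15,\frac14,\frac1{20}$. Think of the agents as arriving at a constant rate during $[0,1]$.

Agents from the root share facility $\{1\}$ with its residents and fill it at time $1/3$. They then turn to $\{2\}$, while the displaced residents of $\{1\}$ turn to $\{1,2\}$. Both facilities fill at time $2/3$. From then on, residents of $\{1,2\}$ travel distance 4, although the optimum serves them at home. ∎

A different mechanism might close facilities early, or send residents toward the root to make room. The proof assigns a price to each facility and shows that no such arrangement beats $g/(g-1)$ as $N$ grows.

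## 6 Conclusion

With capacities multiplied by an integer $g\ge2$, a uniform lottery over serial dictatorships has the best worst-case ratio of any strategy-proof mechanism. Without augmentation, it has the best ratio for each number of facilities. In both cases, collecting exact locations or giving up efficiency brings no improvement.

Three questions are not settled here. For deterministic mechanisms and $g\ge2$, a gap remains between $g/(g-1)$ and the ratio of SD. Our lower bounds do not cover mechanisms that use exact locations and are truthful only for risk-neutral agents. Finally, we do not determine the optimal ratio for $g=1$ as a function of $n$.

## Appendix A: Proofs

### Proof of Proposition 1

We use two lemmas about a run of SD.

**Lemma 1.** *Consider a moment at which some seat is free. Let $A$ be the set of agents who have moved, and let $C$ be their total cost. Let $h(y)$ be the distance from a point $y$ to the nearest facility that is not full. Then*
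$$\sum_{i=1}^n\big(g-\mathbf 1\{i\in A\}\big)\,h(z_i)\ \le\ g\,\mathrm{OPT}+C.\tag{1}$$

*Proof.* Let $O$ be an optimal assignment under the original capacities, and let $S_i$ be the choice of agent $i\in A$. A facility $f$ with $h(f)>0$ is full. It therefore holds $gq_f$ agents of $A$, while $O$ sends it at most $q_f$ agents. Hence
$$g\sum_i h(O_i)\le\sum_{i\in A}h(S_i).$$
By the triangle inequality, $h(z_i)\le d(z_i,O_i)+h(O_i)$ and $h(S_i)\le d(z_i,S_i)+h(z_i)$. Therefore
$$g\sum_i h(z_i)\le g\,\mathrm{OPT}+C+\sum_{i\in A}h(z_i).\qquad\diamond$$

**Lemma 2.** *Inserting an additional agent into a run of SD weakly increases the load of every facility at every later moment.*

*Proof.* The claim holds just after the insertion. Suppose it holds just before another agent moves, and let $f$ be her choice in the original run.

If $f$ is not full in the enlarged run, she chooses $f$ there too, because her options are a subset of her original options. If $f$ is full in the enlarged run, its load there is already maximal. In both cases the claim holds after her move. $\diamond$

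***Part 1.*** Let $g=1$. Divide the run into maximal phases during which the moving agents face the same set of non-full facilities. There are at most $m$ phases. Let $C_p$ be the cost of the first $p$ phases, with $C_0=0$.

Apply (1) at the start of phase $p$. Each agent who moves in that phase pays $h(z_i)$, so $C_p-C_{p-1}\le\mathrm{OPT}+C_{p-1}$. By induction, $C_p\le(2^p-1)\mathrm{OPT}$. This holds for every order of the agents.

***Part 2.*** Generate the order by independent times $T_i$, uniform on $[0,1]$. Let $h_t$ be the function $h$ after the agents with $T_j<t$ have moved. Let $h_t^{-i}$ be the same function in the run that omits agent $i$. Define
$$D(t)=\sum_i\mathbb E\big[h_t^{-i}(z_i)\big].$$
The function $h_t^{-i}$ is independent of $T_i$, and agent $i$ pays $h_{T_i}^{-i}(z_i)$. So the expected cost incurred before time $t$ is $C(t)=\int_0^tD(s)\,ds$.

By Lemma 2, $h_t(z_i)\ge h_t^{-i}(z_i)$. Substitute this into (1) and take expectations. Independence gives
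$$(g-t)D(t)\le g\,\mathrm{OPT}+C(t).$$
Thus the derivative of $(g-t)C(t)$ is at most $g\,\mathrm{OPT}$. Integrating over $[0,1]$ yields $(g-1)C(1)\le g\,\mathrm{OPT}$. ∎

### Proof of Theorem 1

We first pass to a large market, in a form that also serves Theorem 3. The link between incentives and envy under independent sampling is standard; see, for example, Azevedo and Budish (2019).

Let $\Theta$ be a finite set of locations with positive rational masses $\mu_\theta$. Let the facilities have positive rational capacities $\kappa_f$, where $\sum_\theta\mu_\theta=\sum_f\kappa_f=M$. A **plan** gives each $\theta$ a lottery $x_\theta$ over facilities. Its cost is $\sum_{\theta,f}\mu_\theta x_\theta(f)\,d(\theta,f)$. A plan is

- **$g$-feasible** if $\sum_\theta\mu_\theta x_\theta(f)\le g\kappa_f$ for every $f$, and
- **envy-free** if $x_\theta(B)\ge x_{\theta'}(B)$ for all $\theta,\theta'$ and every ball $B$ around $\theta$.

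Let $V$ be the least cost of a 1-feasible plan.

**Lemma 3.** *Suppose a strategy-proof mechanism has ratio at most $\alpha<\infty$ on all markets with this metric and these facility locations. Then some $g$-feasible, envy-free plan costs at most $\alpha V$.*

*Proof.* Take a positive integer $r$ such that all $r\mu_\theta$ and $r\kappa_f$ are integers. Consider the market with capacities $r\kappa_f$ and $n=rM$ agents. Draw the locations independently, with probabilities $\mu_\theta/M$, and set
$$x^r_\theta(f)=\frac1n\sum_i\Pr[\varphi_i(z)=f\mid z_i=\theta].$$
The distribution of $z_{-i}$ does not depend on $z_i$, so Definition 1 makes $x^r$ envy-free. The expected load of $f$ is $r\sum_\theta\mu_\theta x_\theta^r(f)$, so $x^r$ is $g$-feasible. The expected cost of the mechanism is $r$ times the cost of $x^r$.

Let $n_\theta$ be the number of agents at $\theta$. If $n_\theta=r\mu_\theta$ for all $\theta$, then $\mathrm{OPT}=rV$, by integrality of the transportation problem. Relocating one agent within $\Theta$ changes $\mathrm{OPT}$ by at most the diameter $\Delta$ of $\Theta$. Hence
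$$\mathbb E[\mathrm{OPT}]\le rV+\Delta\sum_\theta\mathbb E|n_\theta-r\mu_\theta|\le rV+\Delta\sum_\theta\sqrt{r\mu_\theta}.$$
So $x^r$ costs at most $\alpha V+O(r^{-1/2})$. Any limit point of $x^r$ as $r\to\infty$ has the required properties. $\diamond$

The case $m=1$ of the theorem is trivial. Let $m\ge2$, and suppose the ratio $\alpha$ is finite. On the exponential line, fix a large integer $R$. Give type $k$ mass $R^k$, facility $f_k$ capacity $R^k$, and facility $o$ capacity 1. Then $V\le1+\varepsilon$. Lemma 3 supplies a 1-feasible, envy-free plan $x$ of cost at most $\alpha(1+\varepsilon)\le2\alpha$.

For $k\ge1$, an agent of type $k$ pays at least 1 whenever she is served outside $U_k$. So $R^k(1-x_k(U_k))\le2\alpha$. Since $U_k$ is a ball around type $k-1$,
$$R^{k-1}x_{k-1}(o)\le R^{k-1}\big(1-x_{k-1}(U_k)\big)\le R^{k-1}\big(1-x_k(U_k)\big)\le\frac{2\alpha}R .$$
Total mass equals total capacity, so every facility is full. Consequently, a mass of at least $1-\eta$ of type $K$ is assigned to $o$, where $\eta=2\alpha K/R$.

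This mass crosses every point of $(0,2^K)$ from right to left. At every point of $(1,2^K)$, the mass of agents to the left equals the capacity to the left. So, apart from finitely many points of that interval, a mass of at least $1-\eta$ also crosses from left to right. The cost of a plan is the integral of the crossing mass, which gives
$$\alpha(1+\varepsilon)\ge(1-\eta)\big(2^K+2^K-1\big)=(1-\eta)(2^m-1).$$
Let $R\to\infty$ and then $\varepsilon\to0$. Optimality of SD and RSD follows from Proposition 1. ∎

### Proof of Theorem 2

Relabel the agents uniformly at random before running the mechanism. This preserves strategy-proofness and pair efficiency. We may therefore assume that the mechanism is symmetric in the agents, and describe a profile $P$ by the numbers $n_k(P)$ of agents of each type.

Let $\sigma_k=Q_k-\sum_{j\le k}n_j$. Call a profile **admissible** if $\sigma_k\ge0$ for all $k$. For an assignment, let $R_k$ count the agents of type at most $k$ who are assigned to the right of the point $2^k$. In particular, $R_K=0$.

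**Lemma 4.** *Consider a pair-efficient assignment at an admissible profile, and let $J$ be the type of the agent at $o$.*

1. *No agent of type $k$ receives a facility $f_j$ with $j\ge k+2$.*
2. *$R_k=1$ if $\sigma_k=0$ and $J>k$. Otherwise $R_k=0$.*

*Proof.* Let $L_k$ count the agents of type greater than $k$ who are assigned to $U_k\cup\{o\}$. All seats are filled, so $L_k=R_k+\sigma_k$.

Suppose an agent of type $k$ receives $f_j$ with $j\ge k+2$. Then $L_{j-1}\ge R_{j-1}\ge1$. So an agent of type at least $j$ holds a facility in $U_{j-1}\cup\{o\}$. Both agents gain by swapping, which proves Part 1.

Suppose $R_k\ge1$. By Part 1, an agent of type $k$ holds $f_{k+1}$. If an agent of type greater than $k$ held a facility in $U_k$, both would gain by swapping. So every agent counted by $L_k$ is at $o$, which has one seat. This forces $L_k=R_k=1$, $\sigma_k=0$ and $J>k$. Conversely, $\sigma_k=0$ and $J>k$ give $R_k=L_k\ge1$. $\diamond$

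**Lemma 5.** *At every admissible profile, $J$ has the same distribution under all symmetric, strategy-proof, pair-efficient mechanisms.*

*Proof.* We use an extremal-profile argument of the kind in Hirata and Kasuya (2017) and Greenberg, Pathak and Sönmez (2021, Lemma 4). Suppose that two such mechanisms give different distributions at some admissible profile. Choose such a profile $P$ with the largest sum of types.

Take $k<K$ with $n_k(P)\ge1$. Form $P'$ by changing one agent from type $k$ to type $k+1$. The profile $P'$ is admissible, so the two mechanisms give the same distribution of $J$ there.

The set $U_{k+1}$ is a ball around both types. Applying strategy-proofness in both directions, this agent misses $U_{k+1}$ with the same probability at $P$ and at $P'$. By symmetry and Part 1 of Lemma 4,
$$\frac{\Pr_P[J=k]}{n_k(P)}=\frac{\Pr_{P'}[J=k+1]+\mathbb E_{P'}[R_{k+1}]}{n_{k+1}(P')}.$$
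By Part 2 of Lemma 4, the right side is the same for both mechanisms.

If $n_k(P)=0$, then $\Pr_P[J=k]=0$ under both. So the mechanisms agree on $\Pr_P[J=k]$ for every $k<K$, and hence also for $k=K$. This contradicts the choice of $P$. $\diamond$

At a base profile, all $\sigma_k$ vanish, so $L_k=R_k=\mathbf 1\{J>k\}$. The interval $(2^k,2^{k+1})$ is therefore crossed twice if $k<J$ and not at all otherwise. The interval $(-\varepsilon,1)$ is crossed once. The cost is $2^{J+1}-1+\varepsilon$.

By Lemma 5, it remains to find the distribution of $J$ under RSD. Let $e_j$ be the last to move among the agents of type at most $j$. Let $\ell$ be the largest index such that $e_j$ has type $j$ for every $j\le\ell$. Assign $e_j$ to $f_{j+1}$ for $j<\ell$, assign $e_\ell$ to $o$, and serve everyone else at home.

In this assignment, for each $j\le\ell$, the seats in $U_j$ are all held by agents who move before $e_j$. If $\ell<K$, the seats at $f_{\ell+1}$ are all held by agents who move before $e_\ell$. So each agent receives her best facility that is not already full. This is the outcome of SD, and $J=\ell$.

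The event that $e_j$ has type $j$ has probability $q_j/Q_j$. It is independent of the relative order of the agents of lower types. Multiplying these probabilities gives the formula. ∎

### Proof of Corollary 1

For Part 1, take all $q_k=1$, so that $n=K+1$. Then $\Pr[J=K]=1/n!>0$. Some base profile therefore has cost $2^n-1+\varepsilon$.

For Part 2, take $q_k=3\cdot4^{k-1}$, so that $Q_k=4^k$ and $n=4^K$. The average cost over base profiles is at least $2^K(3/4)^K=n^{\log_4(3/2)}$.

In both cases, divide by $1+\varepsilon$ and let $\varepsilon\to0$. ∎

### Proof of Theorem 3

The upper bound is Proposition 1. For the lower bound, suppose that a strategy-proof mechanism has finite ratio $\alpha$ on tree metrics, and use the tree of Section 5.

Let $A_v$ be the set of facilities on the path from $v$ to the root, including $v$ itself when $v\neq\emptyset$. Thus $A_\emptyset$ is empty. For a child $u$ of $v$, let
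$$B_u=A_v\cup\{u': u'\text{ is a child of }v\text{ and }k(u')\le k(u)\}.$$
Note that $A_u\subseteq B_u$. The distances in the tree satisfy
$$d(v,f)=2^{|v|}-2^{|f|}\quad\text{for }f\in A_v,\qquad d(v,f)\ge2^{|v|}\quad\text{for }f\notin A_v.\tag{2}$$

***Step 1: Breaking the ties.*** For small $\delta>0$, let $\beta=2/(1+N\delta)$. Give the edge from $v$ to its child $u$ length $\beta^{|v|}(1+\delta k(u))$. Give the edge to $o$ length $1+N\delta$. These lengths tend to the original ones as $\delta\to0$.

We claim that $B_u$ is then the ball of radius $d(v,u)$ around the parent $v$. Write $j=|v|$. The children of $v$ are ordered in distance by $k$, and all are at distance less than $\beta^j(1+N\delta)=2\beta^{j-1}$. The other facilities fall into three groups.

- Facilities in $A_v$ are strictly closer than the children when $\delta=0$, and hence for small $\delta$.
- Deeper descendants of $v$ are strictly farther than the children when $\delta=0$, and hence for small $\delta$.
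- If $j=0$, only $o$ remains, at distance $1+N\delta=2\beta^{-1}$. If $j\ge1$, any remaining facility is reached by climbing to some depth $i<j$ and then crossing another edge of length at least $\beta^i$. Its distance is at least $\beta^i+\sum_{s=i}^{j-1}\beta^s\ge2\beta^{j-1}$, because $\beta\le2$.

This proves the claim.

Apply Lemma 3 to the perturbed tree, where $V\le1+N\delta$. Take a limit point of the resulting plans as $\delta\to0$. We obtain a $g$-feasible plan $x$ whose cost in the original tree is at most $\alpha$. Write $a_v=x_v(A_v)$, so that $a_\emptyset=0$. Envy-freeness of the perturbed plans gives
$$x_v(B_u)\ \ge\ x_u(B_u)\ \ge\ a_u\qquad\text{for every child }u\text{ of }v.\tag{3}$$

***Step 2: Pricing the facilities.*** Define
$$w_v=2^{|v|}\mu_v,\qquad p_v=\frac{N-k(v)}{(g-1)N}.$$
Since $g\ge2$, we have $0\le p_v\le1$. By (2),
$$\alpha\ \ge\ \sum_vw_v-\sum_v\mu_v\sum_{f\in A_v}2^{|f|}x_v(f).$$
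Multiply the capacity constraint of each facility $u\ne o$ by the price $2^{|u|}p_u$ and sum. Dropping some nonnegative terms gives
$$g\sum_{u\ne\emptyset}w_up_u\ \ge\ \sum_v\mu_v\Big(\sum_{f\in A_v}2^{|f|}p_f\,x_v(f)+\sum_{u\text{ child of }v}2^{|v|+1}p_u\,x_v(u)\Big).$$
Adding the last two inequalities yields
$$\alpha+g\sum_{u\ne\emptyset}w_up_u\ \ge\ \sum_vw_v+\sum_v(Y_v-Z_v),\tag{4}$$
where
$$Y_v=2w_v\sum_{u\text{ child of }v}p_u\,x_v(u),\qquad Z_v=\mu_v\sum_{f\in A_v}2^{|f|}(1-p_f)\,x_v(f).$$

***Step 3: The last sum in (4) is nonnegative.*** For $f\in A_v$, we have $2^{|f|}\le2^{|v|}$ and $0\le1-p_f\le1-p_v$. Hence
$$Z_v\le w_v(1-p_v)\,a_v.\tag{5}$$
For a child $u$ of $v$, exactly $N-k(u)$ children $u'$ of $v$ satisfy $u\in B_{u'}$. Together with (3), this gives
$$Y_v=\frac{2w_v}{(g-1)N}\sum_{u'\text{ child of }v}\big(x_v(B_{u'})-a_v\big)\ \ge\ \frac{2w_v}{(g-1)N}\sum_{u'\text{ child of }v}(a_{u'}-a_v).\tag{6}$$

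By (5) and (6), the sum $\sum_v(Y_v-Z_v)$ is at least a linear combination of the nonnegative numbers $a_u$ with $u\ne\emptyset$. Let $v$ be the parent of $u$, so that $2w_v=(gN-k(u))\,w_u$. The coefficient of $a_u$ has three parts.

- Inequality (6) at $v$ contributes $\dfrac{2w_v}{(g-1)N}=w_u(1+p_u)$.
- Inequality (6) at $u$ contributes $-\dfrac{2w_u\,(N-1-k(u))}{(g-1)N}\ge-2w_up_u$.
- Inequality (5) at $u$ contributes $-w_u(1-p_u)$.

Their sum is at least zero. Therefore (4) gives
$$\alpha\ \ge\ \sum_vw_v-g\sum_{u\ne\emptyset}w_up_u.\tag{7}$$

***Step 4: Evaluating the bound.*** Let $G=gN$. For $0\le k<N$, define
$$W_k=\sum_{v\subseteq\{1,\dots,k\}}w_v=\prod_{i=1}^k\Big(1+\frac2{G-i}\Big)=\frac{G(G+1)}{(G-k)(G-k+1)}.$$
The first sum in (7) is $W_{N-1}$. Each node $u\ne\emptyset$ appears in exactly $N-k(u)$ of the sums $W_k$. Since the sum of the $W_k$ telescopes,
$$\sum_{u\ne\emptyset}w_u\,(N-k(u))=\sum_{k=0}^{N-1}(W_k-1)=\frac{GN}{G-N+1}-N.$$
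With $\rho=g/(g-1)$, inequality (7) becomes
$$\alpha\ \ge\ \frac{G(G+1)}{(G-N+1)(G-N+2)}-\rho\Big(\frac G{G-N+1}-1\Big).$$
As $N\to\infty$, the right side tends to $\rho^2-\rho(\rho-1)=\rho$. Hence $\alpha\ge g/(g-1)$. ∎
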